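\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal E}
\newcommand{\GG}{\mathbb G}
\newcommand{\TT}{\mathbb T}
\newcommand{\Sv}{\mathbb S}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Axisymmetric non-isothermal nematic flows\\ with a unit director:\\ global existence and partial regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We remove the Ginzburg--Landau penalization from the non-isothermal nematic model of Feireisl, Fr\'emond, Rocca and Schimperna for all axisymmetric data of finite energy. Swirl, twist and arbitrary topology of the director are allowed. The main step is an $L\log L$ bound for the elastic energy away from the axis, uniform in the penalization, which shows that a viscous fluid cannot sustain a concentrated ring. We obtain global weak solutions in $\R^3$ with a unit director. Outside a closed set of locally finite three-dimensional parabolic measure, they satisfy the local balance of total energy and the heat equation as equalities. For the simplified Ericksen--Leslie system they are smooth in space outside this set.
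\end{abstract}

\section{Introduction}

In the Ericksen--Leslie theory, a nematic liquid crystal is described by a velocity $u$ and a director $d$ of unit length. This constraint is the main obstacle to a global theory in three dimensions. The elastic stress $\nabla d\odot\nabla d$ is merely integrable, and elastic energy may concentrate on curves.

Lin and Liu \cite{LL} replaced the constraint by the penalty $(|d|^2-1)^2/4\eps^2$. Sun and Liu \cite{SL} included the stretching of the director by the flow. Feireisl, Fr\'emond, Rocca and Schimperna \cite{FFRS} then derived a thermodynamically complete model and constructed global weak solutions. These satisfy the local balance of total energy and an entropy inequality. As noted at the end of \cite{FFRS}, the available bounds do not give the heat equation. The question is how much of this theory survives for a unit director, that is, as $\eps\to0$.

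In the plane, global solutions with a unit director were obtained in \cite{LLW,Hong}, and in \cite{LX} with thermal effects. The planar limit $\eps\to0$ was justified in \cite{Kortum,DHW}. In three dimensions, smooth solutions can blow up \cite{HLLW}, and for general data there are measure-valued solutions \cite{Las}. Weak solutions were constructed by Lin and Wang \cite{LW16}, and by Du, Li and Wang \cite{DLW} in the non-isothermal case, when the director lies in a hemisphere. This condition is propagated by the maximum principle, which stretching destroys. Partial regularity is known for fixed $\eps$; see \cite{DW} and the references there.

The closest result to ours is due to Kortum and Wang \cite{KW}. They treat axisymmetric solutions of the simplified isothermal system for which the angular components of both $u$ and $d$ vanish. The director then takes values in a circle on each meridian half-plane. Concentration off the axis is excluded because harmonic maps $\R^2\to S^1$ of finite energy are constant. Thus the hemisphere results, and the analysis off the axis in \cite{KW}, rest on the absence of harmonic spheres.

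We consider arbitrary axisymmetric data, for which harmonic spheres are present. Rotating a small harmonic sphere about the axis produces a thin ring, and bounds on the energy and the tension field do not limit its thinness. We show that the \emph{momentum equation} does limit it, for most times. If $e_\eps$ is the penalized elastic energy density, then
\[
\int_0^T\log\big(2+\|e_\eps(t)\|_{L^2(K)}\big)\,dt\le C
\]
on compact sets $K$ away from the axis, with $C$ independent of $\eps$. This gives strong convergence of the director gradients. It also bounds the energy flux $|u|e_\eps$, which the energy estimate fails to control by a logarithmic factor.

From these two facts we obtain global existence, and we recover the energy balance and the heat equation on an open set of full measure. For the simplified system we obtain partial regularity, with the same bound on the singular set as in the theorem of Chen and Struwe \cite{CS} for the harmonic map flow. To our knowledge, this is the first partial regularity result for global three-dimensional nematic flows with a unit director that restricts neither the size of the data nor the range of the director.

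The mechanism is as follows. A thin ring is a curved string under tension, so it pulls on the fluid with a force of order one. A force applied along a tube of radius $\delta$ dissipates energy at a rate of order $|\log\delta|$, as is familiar from slender body theory \cite{Cox}. Hence such a ring can exist only for a total time of order $1/|\log\delta|$. To prove this one must follow the ring in time, which requires a bound on the very flux we want to estimate. The argument closes because the flux grows only like $|\log\delta|^{1/2}$. The elliptic tools are variants of known ones: small energy estimates, the conservation law for $d\times\nabla d$ used in \cite{Chen}, and the decay of energy on necks \cite{QT,LW98}. We prove the versions needed.

Two limitations should be stated. The problem without symmetry is not solved here. Moreover, across the axis we obtain the elastic force in the form $(\nabla d)^{\top}h$, where $h$ is the molecular field. We obtain the divergence form only for test fields whose axial component vanishes on the axis, whereas in \cite{KW} it is stated, for their smaller class of flows, without this restriction.

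Section \ref{sec:model} presents the equations and Section \ref{sec:main} the results. The logarithmic bound is proved in Section \ref{sec:apriori}. In Section \ref{sec:limit} we let $\eps\to0$ and study the singular set.

\section{Mathematical model}\label{sec:model}

\subsection{Field equations}

We write $(\nabla u)_{ij}=\partial_ju_i$, $(a\otimes b)_{ij}=a_ib_j$, $(\dive\GG)_i=\sum_j\partial_j\GG_{ij}$ and $(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The symmetric gradient is $\mathbb Du$. The elastic and relaxation constants are set equal to one. The mechanical equations are
\begin{gather}
\dive u=0,\qquad \partial_tu+\dive(u\otimes u)+\nabla p=\dive(\GG-\nabla d\odot\nabla d),\label{mom}\\
\partial_td+(u\cdot\nabla)d-\alpha(d\cdot\nabla)u=h.\label{dir}
\end{gather}
With $\theta$ the absolute temperature, the stresses and the heat flux are
\[
\GG=\Sv-\alpha\,h\otimes d,\qquad \Sv=\mu(\theta)\mathbb Du,\qquad
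q=-k(\theta)\nabla\theta-\kappa(\theta)(d\cdot\nabla\theta)d.
\]
The functions $\mu,k,\kappa$ are of class $C^1$ and lie between two positive constants. We take $\alpha\in\{0,1\}$. The value $\alpha=1$ gives the model of \cite{FFRS}, and $\alpha=0$ suppresses stretching.

In the \emph{penalized} model, with $0<\eps\le1$,
\begin{equation}\label{pen}
h=\Delta d-\varrho d,\qquad \varrho=\frac{|d|^2-1}{\eps^2},\qquad e=\frac12|\nabla d|^2+\frac{\eps^2\varrho^2}{4}.
\end{equation}
In the \emph{constrained} model,
\begin{equation}\label{con}
|d|=1,\qquad d\times h=\sum_i\partial_i(d\times\partial_id),\qquad e=\frac12|\nabla d|^2.
\end{equation}
In this case \eqref{dir} determines the normal part of $h$, and
$h=\Delta d+|\nabla d|^2d-\alpha(d\cdot\mathbb Du\,d)d$ for regular solutions. For $\alpha=0$ and constant $\mu$, equations \eqref{mom}, \eqref{dir}, \eqref{con} form the simplified Ericksen--Leslie system.

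In both models put
\[
\TT=\nabla d\odot\nabla d-e\,\mathbb I,\qquad f=(\nabla d)^\top h,\qquad P=p+e,\qquad \EE=\tfrac12|u|^2+e .
\]
Wherever $d$ is of class $H^2$ we have $\dive\TT=f$, and the momentum equation becomes
\begin{equation}\label{force}
\partial_tu+\dive(u\otimes u)+\nabla P=\dive\GG-f .
\end{equation}
The \emph{total energy balance} of \cite{FFRS} can be written as
\begin{equation}\label{total}
\partial_t(\EE+\theta)+\dive(J+\theta u+q)=0,\qquad
J=\big(\tfrac12|u|^2+P\big)u-\GG^\top u-(\nabla d)^\top\partial_td .
\end{equation}
The \emph{entropy inequality} requires that
\begin{equation}\label{entropy}
\partial_tH(\theta)+\dive\big(H(\theta)u+H'(\theta)q\big)\ge
H'(\theta)\big(\Sv:\nabla u+|h|^2\big)+H''(\theta)\,q\cdot\nabla\theta
\end{equation}
for every smooth, non-decreasing, concave $H$. Together they substitute for the \emph{heat equation}
\begin{equation}\label{heat}
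\partial_t\theta+\dive(\theta u+q)=\Sv:\nabla u+|h|^2 .
\end{equation}

\subsection{Axial symmetry}

Let $(r,\phi,z)$ be cylindrical coordinates, with frame $\ee_r,\ee_\phi,\ee_z$ and axis $Z=\{r=0\}$. A scalar is axisymmetric if it is invariant under all rotations $Q$ about $Z$. A vector field $v$ is axisymmetric if $v(Qx)=Qv(x)$ for these rotations. No condition is imposed on the swirl $u\cdot\ee_\phi$ or the twist $d\cdot\ee_\phi$.

We identify $\Pi=\{y=(r,z):r>0\}$ with the half-plane $\{\phi=0\}$, and write $D_s(y)$ for its discs. Integrals and norms over subsets of $\Pi$ refer to $dy=dr\,dz$. Thus $\int\zeta\,dx=2\pi\int\zeta\,r\,dy$ for axisymmetric $\zeta$. On $\Pi$,
\begin{equation}\label{cyl}
|\nabla d|^2=|\nabla_yd|^2+\frac{d_1^2+d_2^2}{r^2},\qquad
\Delta d=\Delta_yd+\frac{\partial_rd}{r}-\frac{(d_1,d_2,0)}{r^2}.
\end{equation}

\section{Main results}\label{sec:main}

\subsection{The penalized problem}

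Fix $\bar\theta>0$. Let $\Omega$ be a smooth bounded axisymmetric domain, with the boundary conditions
\[
u\cdot n=0,\qquad [(\GG-\nabla d\odot\nabla d)n]\times n=0,\qquad \partial_nd=0,\qquad q\cdot n=0 .
\]
Let $u_0\in L^2(\Omega)$ be solenoidal and tangent to $\partial\Omega$, let $d_0\in H^1(\Omega)$, and let $\bar\theta\le\theta_0\in L^1(\Omega)$. By \cite[Theorem 3.1]{FFRS}, for every $T>0$ there is a solution on $\Omega\times(0,T)$ with
\begin{gather*}
u\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad d\in L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad p\in L^{5/3}_{t,x},\\
0<\theta\in L^\infty_tL^1_x\cap L^s_tW^{1,s}_x\quad(s<5/4),
\end{gather*}
in the following sense. Equations \eqref{dir} and \eqref{pen} hold almost everywhere. Equation \eqref{mom} holds against smooth fields tangent to $\partial\Omega$. Relations \eqref{total} and \eqref{entropy} hold against test functions in $C_c^\infty(\overline\Omega\times[0,T))$, with the initial terms and without boundary terms.

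If the data are axisymmetric, the solution can be taken axisymmetric. To see this, run the Galerkin scheme of \cite[Section 5]{FFRS} with a basis of axisymmetric fields. In that scheme $d$, $\theta$ and $p$ are the unique solutions of rotation invariant problems, so they inherit the symmetry. An arbitrary test field can then be replaced by its average over rotations. The same construction applies to $\alpha=0$, on deleting the stretching term and the corresponding stress and flux. We call any axisymmetric solution with the above properties a \emph{penalized solution}.

\subsection{Weak formulation of the constrained problem}

We consider axisymmetric data on $\R^3$ such that
\begin{equation}\label{data}
u_0\in L^2,\quad \dive u_0=0,\quad |d_0|=1,\quad \nabla d_0\in L^2,\quad 0\le\theta_0-\bar\theta\in L^1 .
\end{equation}
Put $\EE_0=\frac12|u_0|^2+\frac12|\nabla d_0|^2$.

\begin{definition}\label{def}
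A \emph{global weak solution} is a quadruple $(u,d,h,\theta)$ on $\R^3\times(0,\infty)$ with the following properties.

(a) We have $u,\nabla d\in L^\infty_tL^2_x$, $\nabla u,h\in L^2_{t,x}$, $0\le\theta-\bar\theta\in L^\infty_tL^1_x$, and $\nabla\theta\in L^s_{\rm loc}(\R^3\times[0,\infty))$ for $s<5/4$.

(b) The relations $\dive u=0$, \eqref{dir}, \eqref{con} and \eqref{entropy} hold in the sense of distributions, with the initial terms given by $d_0$ and $\theta_0$.

(c) For every solenoidal $\varphi\in C_c^\infty(\R^3\times[0,\infty);\R^3)$,
\begin{equation}\label{weak}
\iint\big(u\cdot\partial_t\varphi+(u\otimes u-\GG):\nabla\varphi\big)+\int u_0\cdot\varphi(0)=\iint f\cdot\varphi .
\end{equation}
If $\varphi\cdot\ee_z=0$ on $Z$, the right-hand side equals $-\iint(\nabla d\odot\nabla d):\nabla\varphi$.

(d) For almost every $t>0$,
\begin{gather*}
\int(\EE+\theta-\bar\theta)(t)\le\int(\EE_0+\theta_0-\bar\theta),\\
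\int\EE(t)+\int_0^t\!\!\int\big(\Sv:\nabla u+|h|^2\big)\le\int\EE_0 .
\end{gather*}
\end{definition}

\subsection{Main theorems}

\begin{theorem}\label{thmA}
Let $K\subset\Pi\cap\Omega$ be compact and let $T,E>0$. Every penalized solution whose initial data satisfy $\int_\Omega(\EE+\theta-\bar\theta)(0)\le E$ obeys
\[
\int_0^T\log\big(2+\|e(t)\|_{L^2(K)}\big)\,dt+\int_0^T\!\!\int_Ke\log(2+e)\,dy\,dt\le C .
\]
The constant depends only on $K,T,E,\Omega$ and the bounds on $\mu$. It does not depend on $\eps$. If $\Omega=B_R$, it is also independent of $R$ for large $R$.
\end{theorem}

Let $\mathcal P^m$ denote the $m$-dimensional parabolic Hausdorff measure. Space-time has parabolic dimension five, and $Z\times(0,\infty)$ has locally finite $\mathcal P^3$ measure.

\begin{theorem}\label{thmB}
For all axisymmetric data satisfying \eqref{data} there are an axisymmetric global weak solution and a relatively closed set $\Sigma\subset(\R^3\setminus Z)\times(0,\infty)$ with the following properties.
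\begin{enumerate}
\item[(i)] The solution is a limit of penalized solutions on expanding balls, with $\eps_n\to0$. On compact subsets of $(\R^3\setminus Z)\times[0,\infty)$ we have $\nabla d_n\to\nabla d$ strongly in $L^2$ and $e_n\to\frac12|\nabla d|^2$ strongly in $L^1$.
\item[(ii)] $\mathcal P^3(\Sigma)=0$. The time slice $\Sigma_t$ is empty for almost every $t$. For all but countably many $t$, it is a union of circles which is locally finite in $\R^3\setminus Z$.
\item[(iii)] On the open set $\mathcal R=\big((\R^3\setminus Z)\times(0,\infty)\big)\setminus\Sigma$ we have $\nabla^2d,\partial_td\in L^2_{\rm loc}$. The energy balance \eqref{total} and the heat equation \eqref{heat} hold in $\mathcal D'(\mathcal R)$.
\item[(iv)] If $\alpha=0$ and $\mu$ is constant, then $u$, $d$ and all their spatial derivatives are locally bounded in $\mathcal R$.
\end{enumerate}
\end{theorem}

\begin{remark}
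Theorem \ref{thmA} assumes only an energy bound. Even if the initial data concentrate on a circle as $\eps\to0$, the concentration does not persist for any positive length of time. The curvature of the circle is essential. In the plane, rescaled harmonic spheres are steady solutions of the constrained system with fixed energy, and they violate any bound of this kind.
\end{remark}

\section{A priori bounds}\label{sec:apriori}

Throughout this section $(u,d,\theta)$ is a penalized solution as in Theorem \ref{thmA}. Constants are independent of $\eps$, and of $R\ge1$ when $\Omega=B_R$.

\subsection{Energy and pressure}\label{sec:energy}

In \eqref{entropy} take a function $H$ that vanishes on $[\bar\theta,\infty)$ and is negative below $\bar\theta$. Integration over $\Omega$ gives $\theta\ge\bar\theta$. By \eqref{total}, the quantity $\int_\Omega(\EE+\theta-\bar\theta)$ is conserved. Subtracting \eqref{entropy} with $H(\theta)=\theta$ from \eqref{total}, we find
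\begin{equation}\label{mech}
\partial_t\EE+\dive J=-\mathfrak m,\qquad
\int_\Omega\EE(t)+\int_0^t\!\!\int_\Omega\big(\Sv:\nabla u+|h|^2\big)\le\int_\Omega\EE(0),
\end{equation}
where $\mathfrak m$ is a non-negative measure of mass at most $E$. By Korn's inequality $u$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, hence in $L^{10/3}_{t,x}$ and $L^{8/3}_tL^4_x$.

There is no maximum principle for $d$. We use instead
\begin{equation}\label{large}
\int_{\{|d|>2\}}|d|^4\,dx\le C\eps^2,\qquad
\int_\Omega(|d|^2-1)_+|\nabla d|^2\,dx\le\eps^2\int_\Omega|h|^2\,dx .
\end{equation}
The first bound follows from the energy bound. For the second, multiply $h=\Delta d-\varrho d$ by $-\beta d$, where $\beta=(|d|^2-1)_+$. This gives
$\int\beta|\nabla d|^2+\eps^{-2}\int\beta^2|d|^2\le\int\beta|d||h|$,
and Young's inequality concludes. In particular $|d||\nabla d|$ is bounded in $L^2_{t,x}$, and $\GG$ is bounded in $L^2_t(L^2_x+L^{4/3}_x)$.

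To estimate $P$, fix a bounded open set $\Omega'\subset\Omega$. For $\zeta\in C_c^\infty(\Omega')$ of mean zero, solve $\Delta\varphi=\zeta$ in $\Omega$ with $\partial_n\varphi=0$. Test \eqref{mom} with $\nabla\varphi$. Since $\TT n\cdot\nabla\varphi=0$ on $\partial\Omega$, we get
\[
\int P\zeta=\int(\GG-u\otimes u):\nabla^2\varphi+\int f\cdot\nabla\varphi .
\]
We have $\|\nabla^2\varphi\|_s\le C_s\|\zeta\|_s$ for $1<s<\infty$, and $\|\nabla\varphi\|_6\le C\|\nabla^2\varphi\|_2$. On balls these constants are independent of the radius, by scaling. Hence also $\|\nabla\varphi\|_\infty\le C(\|\zeta\|_2+\|\zeta\|_4)$. As $\|f\|_1\le C\|h\|_2$,
\[
\Big|\int P\zeta\Big|\le C(\Omega')\big(\|\nabla u\|_2+\|h\|_2+\|u\|_{10/3}^2\big)\|\zeta\|_4 .
\]
Normalize $P$ to have mean zero on a fixed ball. Then $P$ is locally bounded in $L^{5/3}_tL^{4/3}_x$, so $Pu$ is locally bounded in $L^1_{t,x}$. Inserting \eqref{dir} into the formula for $J$, we conclude that
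\begin{equation}\label{Jbound}
|J|\le2|u|e+J_0,\qquad \int_0^T\!\!\int_{\Omega'}J_0\,dx\,dt\le C(\Omega').
\end{equation}

Now fix a smooth open set $U$ with $K\subset U\Subset\Pi\cap\Omega$. From here on, constants may depend on $U$. There is a constant $E_1$ such that $\int_U\EE(t)\,dy\le E_1$ for almost every $t$. By \eqref{cyl},
\begin{equation}\label{planar}
\Delta_yd-\varrho d=g:=h-r^{-1}\partial_rd+r^{-2}(d_1,d_2,0).
\end{equation}
Set $\Lambda(t)=C_0\big(1+\|u(t)\|_{H^1(U)}+\|h(t)\|_{L^2(U)}\big)$, with $C_0\ge2$ so large that $\|g(t)\|_{L^2(U)}\le\Lambda(t)$. Then $\int_0^T\Lambda^2\,dt\le C$.

Let $\omega$ be the sum of $|J|\,dy\,dt$ and the image of $\mathfrak m$ under $(x,t)\mapsto(r,z,t)$. Testing \eqref{mech} with $\zeta/2\pi r$, where $\zeta\in C_c^\infty(U)$, gives
\begin{equation}\label{BV}
\Big|\int\zeta\,\EE(t)\,dy-\int\zeta\,\EE(t')\,dy\Big|\le C\|\zeta\|_{C^1}\,\omega(\supp\zeta\times I)
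\end{equation}
for $t,t'$ in any open interval $I$. Here we discard a null set of times, which by separability is independent of $\zeta$. All times considered below lie outside such a null set.

For compact $K'\subset U$ put
\[
\ell_{K'}(t)=\log\big(2+\|e(t)\|_{L^2(K')}\big),\qquad M(K')=\int_0^T\ell_{K'}\,dt .
\]

\begin{lemma}\label{lemflux}
For almost every $t$,
\begin{equation}\label{flux}
\int_{K'}e\log(2+e)\le C\ell_{K'},\qquad \int_{K'}|u|e\le C\Lambda\,\ell_{K'}^{1/2}.
\end{equation}
Moreover, with a constant depending also on $\operatorname{dist}(K',\partial U)$,
\begin{equation}\label{crude}
\|e\|_{L^2(K')}\le C(\eps^{-2}+\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $A=(2+\|e\|_{L^2(K')})^2$. Then $e\log(2+e)\le(e+e^2/A)\log(2+A)$, which gives the first bound. Trudinger's inequality in the plane yields $\int_U\exp(c|u|^2/\Lambda^2)\le C$ for some $c>0$. Since $ab\le\exp(a)+b\log(2+b)$ for $a,b\ge0$, we get $\int_{K'}|u|^2e\le C\Lambda^2\ell_{K'}$. The Cauchy--Schwarz inequality gives the second bound.

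Finally, $d$ is bounded in $H^1(U)$, hence in $L^s(U)$ for each finite $s$. By \eqref{planar}, its $H^2$ norm near $K'$ is at most $C(\eps^{-2}+\Lambda)$. Estimate \eqref{crude} follows from Ladyzhenskaya's inequality $\|v\|_4^2\le C\|v\|_2\|v\|_{H^1}$ applied to $\nabla_yd$.
\end{proof}

\subsection{Elliptic estimates}

In this subsection and the next, time is fixed.

\begin{lemma}\label{lemsmall}
There is an absolute constant $\eta_0>0$ with the following property. Suppose that $D_{4s}(y)\subset U$, $\eps\le s\le1/\Lambda$ and $\int_{D_{4s}(y)}e\le\eta_0$. Put $b=\|\nabla_yd\|_{L^2(D_{4s}(y))}$. Then $\frac12\le|d|^2\le\frac32$ on $D_s(y)$ and, with norms in $L^2(D_s(y))$,
\begin{align*}
s\|\nabla_y^2d\|&\le C(b+s\Lambda+\eps/s),\\
s\|\Delta_yd\|+s\|\varrho\|+s\|e\|&\le C(b^2+s\Lambda+\eps/s).
\end{align*}
\end{lemma}

\begin{proof}
All derivatives in this proof are planar. Rescale \eqref{planar} so that $s=1$. The penalization parameter becomes $\hat\eps=\eps/s\le1$, and the right-hand side has $L^2$ norm at most $\gamma=s\Lambda\le1$.

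Take $y'\in D_3$ and dilate $D_{\hat\eps}(y')$ to the unit disc. The resulting map $v$ satisfies $\int(|\nabla v|^2+(|v|^2-1)^2)\le4\eta_0$ and $\|\Delta v-(|v|^2-1)v\|_2\le1$. It is therefore bounded in $H^2(D_{1/2})$, and so in $C^{1/2}$. For small $\eta_0$ this forces $||v(0)|^2-1|\le\frac12$. Thus $\frac12\le|d|^2\le\frac32$ on $D_3$.

Let $\zeta\in C_c^\infty(D_3)$ be a cut-off function and put $Y=\hat\eps^2\int|\nabla\zeta|^2\varrho^2$. Multiply the identity
\[
\tfrac12\hat\eps^2\Delta\varrho=|\nabla d|^2+\varrho|d|^2+d\cdot g
\]
by $\zeta^2\varrho$ and integrate by parts. Together with $\Delta d=\varrho d+g$, this gives
\[
\int\zeta^2(\varrho^2+|\Delta d|^2)\le C\int\zeta^2|\nabla d|^4+C\gamma^2+CY .
\]
Integration by parts, and the embedding $W^{1,1}(\R^2)\subset L^2$ applied to $\zeta|\nabla d|^2$, give
\begin{equation}\label{lady}
\begin{aligned}
\int\zeta^2|\nabla^2d|^2&\le C\int\zeta^2|\Delta d|^2+Cb^2,\\
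\int\zeta^2|\nabla d|^4&\le Cb^2\Big(\int\zeta^2|\nabla^2d|^2+b^2\Big).
\end{aligned}
\end{equation}
Since $b^2\le2\eta_0$ is small, these inequalities imply
\begin{gather*}
\int\zeta^2|\nabla^2d|^2\le C(b^2+\gamma^2+Y),\\
\int\zeta^2\big(\varrho^2+|\Delta d|^2+|\nabla d|^4\big)\le C(b^4+\gamma^2+Y).
\end{gather*}
First take $\zeta=1$ on $D_2$. Then $Y\le C\eta_0$, so $\int_{D_2}\varrho^2\le C$. Next take $\zeta$ supported in $D_2$ and equal to one on $D_1$. Then $Y\le C\hat\eps^2$. Scaling back proves the lemma, because $e\le\frac12|\nabla_yd|^2+|\varrho|+C$ on $D_s(y)$.
\end{proof}

The next lemma shows that the energy on a long neck decays faster than the first power of the radius. This is what prevents the neck from transmitting a force. We fix a smooth radial function $\zeta_1$, with values in $[0,1]$, equal to one on $D_1$ and supported in $D_2$. Given a centre $y_0$, put
\[
\zeta_\rho=\zeta_1\big((\cdot-y_0)/\rho\big),\qquad A_\rho=\{\rho<|y-y_0|<2\rho\}.
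\]

\begin{lemma}\label{lemneck}
There are $\eta\in(0,\eta_0]$ and $s_0>0$ with the following property. Let $s\le s_0$, $\eps\le s^4$, $\Lambda\le s^{-1/4}$ and $D_{4s^{1/4}}(y_0)\subset U$. If
\[
\int_{\{s^{7/4}/2<|y-y_0|<4s^{1/4}\}}e\le\eta,
\]
then $\int_{A_s}e\le Cs^{5/4}$.
\end{lemma}

\begin{proof}
Put $a(\rho)=\|\nabla_yd\|_{L^2(A_\rho)}$ and $a^*(\rho)=a(\rho/2)+a(\rho)+a(2\rho)$. Let $s^{7/4}\le\rho\le s^{1/4}$, so that $\eps/\rho\le\rho$ and $\rho\Lambda\le1$. Cover $A_\rho$ by a bounded number of discs of radius $\rho/8$. Lemma \ref{lemsmall} gives $|d|^2\ge\frac12$ on $A_\rho$ and
\begin{equation}\label{annulus}
\rho\|\Delta_yd\|_{L^2(A_\rho)}\le C\big(a^*(\rho)^2+\rho\Lambda\big),\qquad
\operatorname*{osc}_{A_\rho}d\le C\big(a^*(\rho)+\rho\Lambda\big).
\end{equation}

We first estimate the vector $c(\rho)=\sum_{i=r,z}\int\partial_id\,\partial_i\zeta_\rho\,dy$. The energy bound gives $\||d|^2-1\|_{L^2(U)}\le C\eps$, and hence $\int_{D_{2\rho}(y_0)}|d|^2\le C\rho^2$. By \eqref{planar},
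\begin{align*}
\Big|\sum_i\int(d\times\partial_id)\,\partial_i\zeta_\rho\Big|&=\Big|\int\zeta_\rho\,d\times g\Big|\le C\rho\Lambda,\\
\Big|\sum_i\int(d\cdot\partial_id)\,\partial_i\zeta_\rho\Big|&=\frac12\Big|\int(|d|^2-1)\Delta_y\zeta_\rho\Big|\le C\eps/\rho .
\end{align*}
On the left, replace the undifferentiated factor $d$ by its value at one point of $A_\rho$. The error is at most $Ca(\rho)\operatorname{osc}_{A_\rho}d$. Therefore
\begin{equation}\label{monopole}
|c(\rho)|\le C\big(a^*(\rho)^2+\rho\Lambda\big).
\end{equation}

Regard $y-y_0$ as a complex variable and set $w=\partial_rd-i\partial_zd$, so that $\bar\partial w=\frac12\Delta_yd$. Let $L\ge8$, assume $Ls^{7/4}\le\rho\le s^{1/4}/L$, and put $\chi=\zeta_{L\rho}-\zeta_{\rho/L}$. On $A_\rho$, the function $w=\chi w$ is the Cauchy transform of
\[
\tfrac12\chi\Delta_yd+w\,\bar\partial\zeta_{L\rho}-w\,\bar\partial\zeta_{\rho/L}.
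\]
We bound the three contributions in $L^2(A_\rho)$. The first is at most $C_L\rho\|\chi\Delta_yd\|_2$. The second is at most $Ca(L\rho)/L$. For the third, use
\[
\frac1{y-y'}=\frac1{y-y_0}+O\Big(\frac1{L\rho}\Big)\qquad(y\in A_\rho,\ y'\in A_{\rho/L})
\]
and $\int w\,\bar\partial\zeta_{\rho/L}=\frac12c(\rho/L)$. This bounds it by $C|c(\rho/L)|+Ca(\rho/L)/L$. By \eqref{annulus} and \eqref{monopole},
\[
a(\rho)\le\Big(\frac CL+C_L\sqrt\eta\Big)\sup_{\rho/(2L)\le\rho'\le2L\rho}a(\rho')+C_L\rho\Lambda ,
\]
with $C$ independent of $L$.

Put $B=2L$. Choose $L$ large and then $\eta$ small, so that the factor in parentheses is at most $B^{-5/6}$. Let $m$ be the largest integer with $B^m\le s^{-3/4}$, and put $a_i=\sup\{a(\rho):B^{-i}s\le\rho\le B^is\}$. Then $a_m\le\sqrt{2\eta}$, and $a_i\le B^{-5/6}a_{i+1}+CB^is\Lambda$ for $0\le i<m$. Consequently
\[
a(s)\le CB^{-5m/6}+CB^{m/6}s\Lambda\le Cs^{5/8}+Cs^{7/8}\Lambda\le Cs^{5/8}.
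\]
By Lemma \ref{lemsmall}, the other terms of $e$ contribute at most $C(\eps^2s^{-2}+s^2)$ on $A_s$.
\end{proof}

\subsection{The force exerted by a ring}

Let $y_0=(r_0,z_0)$, let $\delta$ be small, and suppose that $D_{\delta^3}\subset U$. Discs are now centred at $y_0$. The particular powers of $\delta$ below are chosen only for convenience.

Fix a smooth function $\chi_0$ equal to zero on $(-\infty,19]$ and to one on $[20,\infty)$. Define
\[
\Psi=r_0(z-z_0)\,\chi_0\Big(\frac{\log|y-y_0|}{\log\delta}\Big),\qquad
\psi=\frac1r\big(\partial_z\Psi\,\ee_r-\partial_r\Psi\,\ee_z\big).
\]
The field $\psi$ is smooth, axisymmetric and solenoidal. It vanishes outside $D_{\delta^{19}}$ and equals $(r_0/r)\ee_r$ on $D_{\delta^{20}}$. On the band $\mathcal B=D_{\delta^{19}}\setminus D_{\delta^{20}}$ it satisfies $|\nabla\psi|\le C/(|y-y_0||\log\delta|)$. Thus
\begin{equation}\label{psi}
|\psi|\le C,\qquad |\nabla\psi|\le C\delta^{-20},\qquad \int_{\mathcal B}|\nabla\psi|^2\le\frac C{|\log\delta|}.
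\end{equation}

\begin{lemma}\label{lemforce}
Let $\delta$ be sufficiently small, $\eps\le\delta^{80}$ and $\Lambda\le1/\delta$. If
\begin{equation}\label{ring}
\int_{D_{2\delta^{36}}}e\ge\frac\eta2,\qquad \int_{D_{\delta^3/2}\setminus D_{2\delta^{36}}}e\le\eta,
\end{equation}
then $\int f\cdot\psi\,dx\ge\eta$.
\end{lemma}

\begin{proof}
Lemma \ref{lemneck} applies to every $s\in[\delta^{20},\delta^{19}]$. With $\sigma=\delta^{20}$, it gives $\int_{A_\sigma}e\le C\sigma^{5/4}$. Summing over dyadic annuli also gives $\int_{\mathcal B}e\le C\delta^{20}$. Since $|f|\le|h|\sqrt{2e}$, and $|\psi-\ee_r|\le C\sigma$ on $D_\sigma$,
\[
\Big|\int f\cdot(\psi-\zeta_\sigma\ee_r)\,dx\Big|\le C\Lambda(\sigma+\delta^{10})\le C\delta^9 .
\]
Next,
\[
\nabla(\zeta_\sigma\ee_r)=\ee_r\otimes\nabla\zeta_\sigma+\frac{\zeta_\sigma}r\,\ee_\phi\otimes\ee_\phi,\qquad
\TT:\ee_\phi\otimes\ee_\phi=\frac{d_1^2+d_2^2}{r^2}-e .
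\]
Using $f=\dive\TT$, $|\TT|\le Ce$ and $\int_{D_{2\sigma}}|d|^2\le C\sigma^2$, we obtain
\[
\int f\cdot\zeta_\sigma\ee_r\,dx\ge2\pi\int\zeta_\sigma e\,dy-C\sigma^2-\frac C\sigma\int_{A_\sigma}e\ge\pi\eta-C\sigma^{1/4}.
\]
The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Fix $\rho_0>0$ with $2\rho_0<\operatorname{dist}(K,\partial U)$. For $i\ge0$ let $K_i$ be the closed $(1-2^{-i})\rho_0$-neighbourhood of $K$. We shall prove that
\begin{equation}\label{recursion}
M(K_i)\le C(1+i)+C\,M(K_{i+1})^{1/2}
\end{equation}
with $C$ independent of $i$ and $\eps$.

Fix $i$. Let $\delta_*>0$ be a sufficiently small constant, and put
\[
\delta_0=\min\{\delta_*,2^{-i-1}\rho_0\},\qquad \delta_{j+1}=\delta_j^{12}.
\]
Call a time $t$ \emph{$\delta$-critical} if $\eps\le\delta^{80}$, $\Lambda(t)\le1/\delta$, and there is $y_0\in K_i$ with
\[
\int_{D_{\delta^{36}}(y_0)}e(t)\ge\eta,\qquad
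\int_{D_{\delta^3}(y_0)\setminus D_{\delta^{36}}(y_0)}e(t)\le\frac\eta2 .
\]
Divide $(0,T)$, up to endpoints, into equal open intervals whose length lies between $\delta_j^{37}/2$ and $\delta_j^{37}$. We call them the windows of level $j$. Let $\mathcal T_j$ be the union of those that contain a $\delta_j$-critical time.

\medskip\noindent\emph{Step 1: a large norm produces a critical time.} We claim that, almost everywhere,
\begin{equation}\label{pointwise}
\ell_{K_i}\le C\log(\Lambda/\delta_0)+C\sum_j|\log\delta_j|\,\mathbf 1_{\mathcal T_j}.
\end{equation}
Let $X=\|e(t)\|_{L^2(K_i)}$; we may assume $X>0$. There is a constant $C_1$ with two properties. First, $X\le C_1(\eps^{-2}+\Lambda)$, by \eqref{crude}. Second, if $\eps\le s\le\delta_0/(4\Lambda)$ and $\int_{D_{4s}(y)}e\le\eta$ for all $y\in K_i$, then $X\le C_1s^{-2}$. This follows from Lemma \ref{lemsmall} on covering $K_i$ by $Cs^{-2}$ discs.

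Put $s=(2C_1/X)^{1/2}$ and fix an integer $m>2E_1/\eta$. If $s>\delta_0/(4\Lambda)$ or $4s>\delta_m^{80}$, the first term in \eqref{pointwise} suffices. Suppose that neither holds. The first property gives $2s^{-2}\le\eps^{-2}+s^{-2}$, so $\eps\le s$. The second then yields $y_0\in K_i$ with $\int_{D_{4s}(y_0)}e>\eta$.

Let $j_*\ge m$ be the largest index with $4s\le\delta_{j_*}^{80}$. Then $\ell_{K_i}(t)\le C|\log\delta_j|$ for $j_*-m\le j\le j_*$. The annuli $D_{\delta_j^3}(y_0)\setminus D_{\delta_j^{36}}(y_0)$ are disjoint. For one of these indices $j$, the annulus therefore has energy at most $\eta/2$. For that $j$, either $\Lambda(t)>1/\delta_j$ or $t$ is $\delta_j$-critical. In both cases \eqref{pointwise} holds.

\medskip\noindent\emph{Step 2: in most windows the ring stays in place.} Write $\delta=\delta_j$, and let $\tau$ be the length of the windows of level $j$. Put
\[
N(W)=\int_W\Lambda^2\,dt+\omega(K_{i+1}\times W).
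\]
By \eqref{Jbound} and \eqref{flux},
\begin{equation}\label{Ntotal}
N((0,T))\le C+C\,M(K_{i+1})^{1/2}.
\end{equation}
Call a window $W$ \emph{good} if $N(W)\le\delta^{-1/2}\tau$. The other windows have total length at most $\delta^{1/2}N((0,T))$.

Let $W\subset\mathcal T_j$ be good. Choose a critical time $t_0\in W$ and a corresponding centre $y_0$. Take two cut-off functions with values in $[0,1]$ and $C^1$ norm at most $C\delta^{-36}$. The first equals one on $D_{\delta^{36}}$ and is supported in $D_{2\delta^{36}}$. The second equals one on $D_{\delta^3/2}\setminus D_{2\delta^{36}}$ and is supported in $D_{\delta^3}\setminus D_{\delta^{36}}$. By \eqref{BV}, the integral of $\EE$ against either function varies by at most $C\delta^{1/2}$ in $W$. In particular,
\begin{equation}\label{mass}
\int_{D_{2\delta^{36}}(y_0)}\EE(t)\ge\eta/2\qquad\text{for almost every }t\in W.
\end{equation}
If $\Lambda(t)\le1/\delta$, then $\int_{D_{\delta^3}}|u|^2\le C\delta^3\|u\|_{L^4(U)}^2\le C\delta$. This applies also at $t_0$. Hence \eqref{ring} holds at almost every $t\in W$ with $\Lambda(t)\le1/\delta$.

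\medskip\noindent\emph{Step 3: such a window is expensive.} Let $\psi$ and $\mathcal B=\mathcal B_W$ be associated with $y_0$ and $\delta$. Choose $\xi\in C_c^\infty(W)$ with $0\le\xi\le1$, $\int\xi\ge\tau/2$ and $|\xi'|\le C/\tau$. Testing \eqref{force} with $\xi\psi$ gives
\begin{equation}\label{test}
\int\xi\int f\cdot\psi\,dx\,dt=\int\xi'\int u\cdot\psi\,dx\,dt+\int\xi\int(u\otimes u-\GG):\nabla\psi\,dx\,dt .
\end{equation}
The set $W\cap\{\Lambda>1/\delta\}$ has measure at most $\delta^{3/2}\tau$. On it, $|\int f\cdot\psi\,dx|\le C\Lambda\le C\delta\Lambda^2$, so its contribution to the left-hand side is at most $C\delta^{1/2}\tau$ in modulus. By Lemma \ref{lemforce}, the left-hand side is therefore at least $\eta\tau/3$.

On the right we use $\int_W\Lambda\,dt\le\delta^{-1/4}\tau$. The planar embedding $H^1\subset L^{76}$ gives
\[
\int|u||\psi|\,dx\le C(\delta^{38})^{75/76}\Lambda=C\delta^{75/2}\Lambda .
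\]
So the first term is at most $C\delta^{75/2-1/4}\le C\delta^{1/4}\tau$.

For the second term put $V=|u|^2+|\nabla u|+|h|$. Ladyzhenskaya's inequality gives $\|V\|_{L^2(U)}\le C\Lambda$, and
\[
|u\otimes u-\GG|\le CV+|h||d|\,\mathbf 1_{\{|d|>2\}} .
\]
By \eqref{large} and \eqref{psi}, the last summand contributes at most $C\eps\delta^{-20}\int_W\Lambda\,dt$. The part of $V$ in $D_{\delta^{20}}$, where $\nabla\psi$ is bounded, contributes at most $C\delta^{20}\int_W\Lambda\,dt$. Both are at most $C\delta\tau$. Only the band remains, and \eqref{psi} yields
\[
\frac{\eta\tau}4\le C\Big(\frac\tau{|\log\delta|}\Big)^{1/2}\Big(\int_W\!\int_{\mathcal B_W}V^2\Big)^{1/2}.
\]
Thus every good window $W\subset\mathcal T_j$ satisfies
\begin{equation}\label{cost}
|W|\,|\log\delta_j|\le C\int_W\!\int_{\mathcal B_W}V^2\,dy\,dt .
\end{equation}

\medskip\noindent\emph{Step 4: summation.} The sets $\mathcal B_W\times W$ have bounded overlap. At each level they are disjoint. If $(y,t)$ belongs to one of level $j$, then by \eqref{mass} the integral of $\EE(t)$ over
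\[
\{y'\in U:\ \delta_j^{20}/2\le|y'-y|\le2\delta_j^{19}\}
\]
is at least $\eta/2$. These annuli are disjoint for different $j$. So at most $2E_1/\eta$ levels occur.

Summing \eqref{cost}, and adding the windows that are not good, we obtain
\[
\sum_j|\log\delta_j|\,|\mathcal T_j|\le C\int_0^T\Lambda^2\,dt+N((0,T))\sum_j\delta_j^{1/2}|\log\delta_j| .
\]
The last series is bounded. Since $|\log\delta_0|\le C(1+i)$, estimates \eqref{pointwise} and \eqref{Ntotal} give \eqref{recursion}.

By Young's inequality, $M(K_i)\le C(1+i)+\frac12M(K_{i+1})$. For fixed $\eps$ the sequence $M(K_i)$ is bounded, by \eqref{crude}. Iteration therefore gives $M(K)\le C\sum_i2^{-i}(1+i)$, which is independent of $\eps$. The $L\log L$ bound follows from \eqref{flux}. \qed

\section{Passage to the limit}\label{sec:limit}

We now prove Theorem \ref{thmB}. Let $\eps_n\to0$, and let $(u_n,d_n,\theta_n)$ be a penalized solution on $B_n\times(0,n)$. As initial data take the restrictions of $d_0$ and $\theta_0$, and the Helmholtz projection of $u_0$ in $B_n$. These projections are axisymmetric, do not increase the $L^2$ norm, and converge to $u_0$. The penalty vanishes initially, so the bounds of Section \ref{sec:apriori} are uniform in $n$. We pass to subsequences without relabelling.

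\subsection{Existence and strong convergence}

By \eqref{dir} and \eqref{force}, $\partial_td_n$ is locally bounded in $L^2_tL^{3/2}_x$ and $\partial_tu_n$ in $L^{5/3}_tH^{-3}_x$. The Aubin--Lions lemma and interpolation give, locally in $\R^3\times[0,\infty)$,
\begin{gather*}
u_n\to u\ \text{ in }L^3_{t,x}\cap L^{5/2}_tL^4_x,\qquad d_n\to d\ \text{ in }C_tL^s_x\quad(s<6),\\
(\nabla u_n,\nabla d_n,h_n)\rightharpoonup(\nabla u,\nabla d,h)\ \text{ in }L^2_{t,x},\qquad
P_n\rightharpoonup P\ \text{ in }L^{5/3}_tL^{4/3}_x .
\end{gather*}
The energy bound gives $|d|=1$. Equation \eqref{dir} and the identity $d_n\times h_n=\sum_i\partial_i(d_n\times\partial_id_n)$ pass to the limit.

The temperature is treated as in \cite[Section 4]{FFRS}. Take $H(\theta)=\theta^\nu$ with $0<\nu<1$ in \eqref{entropy}. Since $0\le\theta_n^\nu-\bar\theta^\nu\le C(\theta_n-\bar\theta)$, we get
\[
\iint\theta_n^{\nu-2}\big(|\nabla\theta_n|^2+|d_n\cdot\nabla\theta_n|^2\big)\le C_\nu .
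\]
Interpolation with the $L^\infty_tL^1_x$ bound shows that $\theta_n$ is locally bounded in $L^s$ for $s<5/3$. By H\"older's inequality, $\nabla\theta_n$ and $d_n\cdot\nabla\theta_n$ are locally bounded in $L^s$ for $s<5/4$. As $\frac45+\frac16<1$, the flux $q_n$ is locally bounded in $L^s$ for some $s>1$.

We have $\partial_t\theta_n=\mathfrak m_n-\dive(\theta_nu_n+q_n)$. The Aubin--Lions lemma, in its version for time derivatives that are measures, gives $\theta_n\to\theta$ almost everywhere and locally in $L^s$ for $s<5/3$. It follows that $q_n\rightharpoonup q$ locally in $L^1$ and $\GG_n\rightharpoonup\GG$ locally in $L^2_tL^{4/3}_x$.

The right-hand side of \eqref{entropy} is a sum of squares of weakly convergent quantities, with non-negative coefficients that converge almost everywhere. It is therefore lower semicontinuous, and \eqref{entropy} holds in the limit. So do the energy inequalities. This proves (a), (b) and (d) of Definition \ref{def}.

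To prove (i), take closed rectangles $K\Subset K'\subset\Pi$, a time $T$, and $A\ge2$. By Theorem \ref{thmA}, the set of $t<T$ with
\[
\Lambda_n(t)+\|e_n(t)\|_{L^2(K')}>A
\]
has measure at most $C/\log A$. At all other times, Lemma \ref{lemsmall} applies around each point of $K$, for large $n$, with a radius independent of $n$ and $t$. It gives
\begin{equation}\label{H2}
\|d_n(t)\|_{H^2(K)}+\|\varrho_n(t)\|_{L^2(K)}\le C(A).
\end{equation}
Interpolating at the times where \eqref{H2} holds for both $n$ and $n'$, and using the energy bound at the others, we obtain
\[
\int_0^T\|d_n-d_{n'}\|_{H^1(K)}^2\,dt\le C(A)\int_0^T\|d_n-d_{n'}\|_{L^2(K)}\,dt+\frac C{\log A}.
\]
In the same way $\int_0^T\!\int_K\eps_n^2\varrho_n^2\le C(A)\eps_n^2+C/\log A$. Letting $n,n'\to\infty$ and then $A\to\infty$ proves (i).

By Theorem \ref{thmA} and Fatou's lemma, for almost every $t$ there is an $A$ for which \eqref{H2} holds along a subsequence. Hence $d(t)\in H^2_{\rm loc}(\R^3\setminus Z)$, and $\dive\TT=f$ off the axis. In view of (i), both forms of \eqref{weak} hold for test fields supported away from $Z$.

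Now let $\varphi$ be any solenoidal test field. By averaging over rotations we may assume that it is axisymmetric. Choose a smooth function $\chi_\delta(r)$ with values in $[0,1]$, equal to zero for $r\le\delta^2$ and to one for $r\ge\delta$, such that $r|\chi_\delta'|+r^2|\chi_\delta''|\le C/|\log\delta|$. Put
\[
w=\frac1r\int_0^r\varphi_z(s,z,t)\,s\,ds,\qquad \varphi^\delta=\chi_\delta\varphi+\chi_\delta'\,w\,\ee_z .
\]
Since $\partial_zw=-\varphi_r$, the field $\varphi^\delta$ is solenoidal. We have $|w|+|\partial_tw|\le Cr$ and $|\nabla w|\le C$. Thus $\varphi^\delta$ and $\partial_t\varphi^\delta$ converge boundedly almost everywhere to $\varphi$ and $\partial_t\varphi$, and $\nabla\varphi^\delta\to\nabla\varphi$ in $L^\infty_tL^2_x$. Locally $u\otimes u-\GG\in L^1_tL^2_x$ and $f\in L^1_{t,x}$, so \eqref{weak} follows.

If $\varphi_z=0$ on $Z$, then $|\varphi|+|\nabla w|\le Cr$ and $|w|\le Cr^2$. In this case $\nabla\varphi^\delta$ is uniformly bounded, and the divergence form passes to the limit as well. This proves (c).

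\subsection{The singular set}

By Theorem \ref{thmA}, \eqref{Jbound} and \eqref{flux}, the measures $\omega_n$ are locally bounded on $\Pi\times(0,\infty)$. Let $\omega$ now denote their weak limit. Average \eqref{BV} over $t'\in I$ and use $\EE_n\to\EE$ in $L^1_{\rm loc}$. We get
\begin{equation}\label{sup}
\limsup_{n\to\infty}\,\esssup_{t\in I}\int\zeta\,\EE_n(t)\,dy\le
\frac1{|I|}\int_I\!\int\zeta\,\EE\,dy\,dt+C\|\zeta\|_{C^1}\,\omega(\supp\zeta\times\overline I).
\end{equation}
Write $Q_s=D_s(y_0)\times(t_0-s^2,t_0+s^2)$. Call $(y_0,t_0)$ \emph{regular} if, for some $Q_s\Subset\Pi\times(0,\infty)$,
\begin{equation}\label{regular}
\limsup_{n\to\infty}\ \esssup_{|t-t_0|<s^2}\int_{D_s(y_0)}\EE_n(t)\,dy<\eta_0 .
\end{equation}
The regular points form an open set. Let $\Sigma'$ be its complement in $\Pi\times(0,\infty)$, and let $\Sigma$ be obtained by rotating $\Sigma'$ about $Z$.

Let $F\subset\Sigma'$ be compact, and let $O$ be a small open neighbourhood of $F$. By \eqref{sup}, every point of $F$ satisfies, for all small $s$,
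\[
s^2\le C\iint_{Q_{3s}}\EE+Cs\,\omega(Q_{3s}).
\]
Take a maximal disjoint family of cylinders $Q_{3s}$ centred in $F$, and let $N_s$ be their number. The concentric cylinders $Q_{6s}$ cover $F$, and
\[
N_ss^2\le C\iint_O\EE+Cs\,\omega(O).
\]
Hence $N_ss^4\to0$, so $F$ has Lebesgue measure zero. We can then make $\iint_O\EE$ arbitrarily small, and it follows that $N_ss^2\to0$. In particular, the projection of $F$ on the time axis is null. Each rotated cylinder is covered by $C/s$ parabolic cylinders of radius $s$ in $\R^3\times\R$. Therefore $\mathcal P^3(\Sigma)=0$.

For all but countably many $t_0$ we have $\omega(\Pi\times\{t_0\})=0$. Fix such a time and a set $U\Subset\Pi$. Suppose that $m$ distinct points of $U$ belong to $\Sigma'_{t_0}$. Apply \eqref{sup} to cut-off functions with disjoint supports around these points, add the results, and let $I$ shrink to $t_0$. This gives $m\eta_0\le E_1$, and (ii) is proved.

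\subsection{The equations on the regular set}

Let $Q_s$ satisfy \eqref{regular}. For large $n$ and almost every time in $Q_s$,
\begin{equation}\label{poly}
\|e_n(t)\|_{L^2(D_{s/2})}\le C_s\Lambda_n(t)^2 .
\end{equation}
If $\eps_n\Lambda_n\le1$, this follows from Lemma \ref{lemsmall} on discs of radius $\min\{s/8,1/\Lambda_n\}$. Otherwise it follows from \eqref{crude}.

We claim that $|u_n|e_n$ is equi-integrable on $Q_{s/2}$. By \eqref{flux} and \eqref{poly}, the times with $\Lambda_n>A$ contribute at most
\[
C\int_{\{\Lambda_n>A\}}\Lambda_n(\log\Lambda_n)^{1/2}\,dt\le\frac{C(\log A)^{1/2}}A .
\]
At the other times $|u_n|e_n$ is bounded in $L^{4/3}(D_{s/2})$. This proves the claim. Together with (i), it shows that $(\nabla d_n\odot\nabla d_n)u_n\to(\nabla d\odot\nabla d)u$ in $L^1(Q_{s/2})$.

The remaining terms of $J_n$ converge in distributions off the axis. For $|u_n|^2u_n$, $P_nu_n$, $\GG_n^\top u_n$ and $(\nabla d_n)^\top h_n$, this follows from the convergences already listed. For the stretching term, \eqref{large} and (i) imply $d_n\otimes\nabla d_n\to d\otimes\nabla d$ in $L^2_{\rm loc}$, and $\nabla u_n$ converges weakly. Hence \eqref{total} holds in $\mathcal R$.

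For almost every time in $Q_s$, the limit satisfies $d\in H^2(D_s)$ and $\int_{D_s}|\nabla d|^2\le2\eta_0$. By \eqref{con} we also have $|\Delta d|\le|h|+|\nabla d|^2$. We may assume that $\eta_0$ was chosen small enough to absorb the quartic term in \eqref{lady} here too. Then
\[
\|\nabla_y^2d\|_{L^2(D_{s/2})}\le C_s\big(1+\|h\|_{L^2(D_s)}\big).
\]
Thus $\nabla^2d\in L^2_{\rm loc}(\mathcal R)$. Ladyzhenskaya's inequality gives $u,\nabla d\in L^4_{\rm loc}(\mathcal R)$, and \eqref{dir} gives $\partial_td\in L^2_{\rm loc}(\mathcal R)$.

Equation \eqref{force} holds off the axis with the limit pressure $P$. The tensors $u\otimes u$, $\GG$ and $\TT$ are now locally square integrable in $\mathcal R$. Moreover $P\in L^{5/3}_tL^{4/3}_x$ and $u\in L^{5/2}_tL^4_x$ locally. After mollification in space, we may therefore multiply \eqref{force} by $u$ and obtain
\[
\partial_t\tfrac12|u|^2+\dive\big((\tfrac12|u|^2+P)u-\GG^\top u\big)=-\Sv:\nabla u+\alpha\,h\cdot(d\cdot\nabla)u-f\cdot u .
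\]
Since $h-\Delta d$ is parallel to $d$, and $d\cdot\partial_td=0$, we also have
\[
\partial_te-\dive\big((\nabla d)^\top\partial_td\big)=-h\cdot\partial_td=-|h|^2-\alpha\,h\cdot(d\cdot\nabla)u+f\cdot u .
\]
Adding these gives
\begin{equation}\label{equality}
\partial_t\EE+\dive J=-\Sv:\nabla u-|h|^2\qquad\text{in }\mathcal R .
\end{equation}
Subtracting \eqref{equality} from \eqref{total} gives the heat equation \eqref{heat}. This proves (iii).

For (iv) we use the regularity criterion of Hineman and Wang \cite[Section 4]{HW}. It concerns distributional solutions of the simplified system with $u,\nabla d\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $p\in L^{3/2}$ that satisfy the local energy inequality. If
\[
\rho^{-2}\int_{t_1-\rho^2}^{t_1}\int_{B_\rho(x_1)}\big(|u|^3+|\nabla d|^3+|p|^{3/2}\big)\,dx\,dt
\]
is below a fixed threshold, then $u$ and $d$ are smooth in the concentric backward cylinder whose radius is a fixed fraction of $\rho$.

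Let $\alpha=0$ and let $\mu$ be constant. By (iii) and \eqref{equality}, our solution belongs to this class locally in $\mathcal R$, with $p=P-e$. Near a regular circle we have $-\Delta p=\dive\dive(u\otimes u+\nabla d\odot\nabla d)$. Using an axisymmetric cut-off function and the Riesz transforms, write $p=p_1+p_2$. Here $p_1\in L^2_{t,x}$ is axisymmetric. The function $p_2$ is harmonic in space, and hence locally in $L^{5/3}_tL^\infty_x$. Its contribution to the above quantity is $O(\rho)$.

Put $v=|u|^2+|\nabla d|^2+|p_1|$, which is locally square integrable, and let $I$ be an interval of length $\rho^2$. Axial symmetry and H\"older's inequality give
\[
\rho^{-2}\int_I\!\int_{B_\rho}v^{3/2}\,dx\,dt\le C\rho^{-1}\int_I\!\int_{D_\rho}v^{3/2}\,dy\,dt\le C\|v\|_{L^2(D_\rho\times I)}^{3/2}.
\]
This tends to zero with $\rho$, locally uniformly in the centre. The criterion therefore applies around every point of $\mathcal R$, and the proof of Theorem \ref{thmB} is complete. \qed

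\begin{thebibliography}{99}

\bibitem{Chen} Y. Chen, The weak solutions to the evolution problems of harmonic maps, \emph{Math. Z.} 201 (1989).

\bibitem{CS} Y. Chen, M. Struwe, Existence and partial regularity results for the heat flow for harmonic maps, \emph{Math. Z.} 201 (1989).

\bibitem{Cox} R. G. Cox, The motion of long slender bodies in a viscous fluid. Part 1, \emph{J. Fluid Mech.} 44 (1970).

\bibitem{DHW} H. Du, T. Huang, C. Wang, Weak compactness property of simplified nematic liquid crystal flows in dimension two, \emph{Math. Z.} 302 (2022).

\bibitem{DLW} H. Du, Y. Li, C. Wang, Weak solutions of non-isothermal nematic liquid crystal flow in dimension three, arXiv:2001.01176.

\bibitem{DW} H. Du, C. Wang, Partial regularity of a nematic liquid crystal model with kinematic transport effects, arXiv:2006.13174.

\bibitem{FFRS} E. Feireisl, M. Fr\'emond, E. Rocca, G. Schimperna, A new approach to non-isothermal models for nematic liquid crystals, \emph{Arch. Ration. Mech. Anal.} 205 (2012); arXiv:1104.1339.

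\bibitem{HW} J. L. Hineman, C. Wang, Well-posedness of nematic liquid crystal flow in $L^3_{\rm uloc}(\R^3)$, \emph{Arch. Ration. Mech. Anal.} 210 (2013); arXiv:1208.5965.

\bibitem{Hong} M.-C. Hong, Global existence of solutions of the simplified Ericksen--Leslie system in dimension two, \emph{Calc. Var. Partial Differential Equations} 40 (2011).

\bibitem{HLLW} T. Huang, F.-H. Lin, C. Liu, C. Wang, Finite time singularity of the nematic liquid crystal flow in dimension three, \emph{Arch. Ration. Mech. Anal.} 221 (2016); arXiv:1504.01080.

\bibitem{Kortum} J. Kortum, Concentration-cancellation in the Ericksen--Leslie model, arXiv:1912.10429.

\bibitem{KW} J. Kortum, C. Wang, Existence and compactness of global weak solutions of three-dimensional axisymmetric Ericksen--Leslie system, arXiv:2403.18559.

\bibitem{Las} R. Lasarzik, Measure-valued solutions to the Ericksen--Leslie model equipped with the Oseen--Frank energy, arXiv:1711.04638.

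\bibitem{LX} J. Li, Z. Xin, Global weak solutions to non-isothermal nematic liquid crystals in 2D, arXiv:1307.2065.

\bibitem{LLW} F.-H. Lin, J. Lin, C. Wang, Liquid crystal flows in two dimensions, \emph{Arch. Ration. Mech. Anal.} 197 (2010).

\bibitem{LL} F.-H. Lin, C. Liu, Nonparabolic dissipative systems modeling the flow of liquid crystals, \emph{Comm. Pure Appl. Math.} 48 (1995).

\bibitem{LW98} F.-H. Lin, C. Wang, Energy identity of harmonic map flows from surfaces at finite singular time, \emph{Calc. Var. Partial Differential Equations} 6 (1998).

\bibitem{LW16} F.-H. Lin, C. Wang, Global existence of weak solutions of the nematic liquid crystal flow in dimension three, \emph{Comm. Pure Appl. Math.} 69 (2016); arXiv:1408.4146.

\bibitem{QT} J. Qing, G. Tian, Bubbling of the heat flows for harmonic maps from surfaces, \emph{Comm. Pure Appl. Math.} 50 (1997).

\bibitem{SL} H. Sun, C. Liu, On energetic variational approaches in modeling the nematic liquid crystal flows, \emph{Discrete Contin. Dyn. Syst.} 23 (2009).

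\end{thebibliography}

\end{document}
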